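\documentclass[11pt, letterpaper, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\bw}{{\textstyle\bigwedge}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
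\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The genus of Mumford-type families]{The genus of a Mumford-type Shimura family of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bouchet, Hanselman, Pieper and Schiavone found two Shimura curves of Mumford type in the Torelli locus of genus $4$. We prove that Mumford's construction, over a totally real field of any degree and at any level, gives no curve in the Torelli locus of genus $g>16$. The best previous bound was $g<1000$. We also show that, up to isogeny, their two families are the only ones that have generic endomorphism ring $\Z$ and are uniformized by a triangle group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Main results}

This article is about the genera in which a family of Jacobians can be of the type introduced by Mumford in \cite{Mum}. We work over the complex numbers, and write $T_g\subset\Ac_g$ for the closure of the locus of Jacobians of smooth curves.

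Mumford's construction starts from a quaternion algebra over a totally real cubic field and produces a Shimura curve in $\Ac_4$. Over a field of degree $d\geq2$ it produces Shimura curves in $\Ac_g$ with $g=2^{d-1}$ or $g=2^d$; see \cite{VZ} and Definition \ref{def:mumford}. We say that all of these are \emph{of Mumford type}. The very general abelian variety on such a curve is simple. Its endomorphism ring is $\Z$ exactly when $g=2^{d-1}$, and in that case $d$ is odd.

The main theorem of Bouchet, Hanselman, Pieper and Schiavone \cite{BHPS} gives two families $C_{7,t}$ and $C_{9,t}$ of genus $4$ curves whose Jacobians trace out Shimura curves $\calX_7,\calX_9\subset T_4$ of Mumford type. These are uniformized by the triangle groups $\Delta(2,3,7)$ and $\Delta(2,3,9)$. The second family contradicts a theorem stated in \cite{LTZ}. It also contradicts a slope inequality of Lu and Zuo \cite{LZ}, on which the earlier genus bounds rested. The authors of \cite{BHPS} therefore ask for the optimal genus bound. The error also affects the curve $\calX_{11}\subset\Ac_{16}$ attached to $\Delta(2,3,11)$, which they expect to lie outside $T_{16}$ on the strength of \cite{LZ}.

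The best bound available is in a recent preprint of Chen \cite{Che}: every Shimura curve generically contained in $T_g$ has $g<1000$. For curves of Mumford type this leaves all powers of two up to $512$. We remove the five largest of them.

\begin{thm}\label{thm:main}
Let $\calX\subset\Ac_g$ be a Shimura curve of Mumford type. If $\calX\subset T_g$, then $g\leq16$. If moreover the generic endomorphism ring is $\Z$, then $g=4$ or $g=16$.
\end{thm}

There is no hypothesis on the field, the quaternion algebra or the lattice. In genus $16$ the proof still gives an inequality, and this yields a converse to the main theorem of \cite{BHPS}.

\begin{thm}\label{thm:triangle}
Let $\calX\subset T_g$ be a Shimura curve of Mumford type with generic endomorphism ring $\Z$ that is uniformized by a triangle group. Then $g=4$, and $\calX$ parametrizes the same isogeny classes of abelian varieties as $\calX_7$ or $\calX_9$. In particular $\calX_{11}\not\subset T_{16}$.
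\end{thm}

One would like to replace $16$ by $4$ in Theorem \ref{thm:main}. We do not achieve this: the genera $8$ and $16$ remain open in general.

The difficulty is that a family of curves may exist only over a double cover of the Shimura curve, ramified at hyperelliptic points. This happens for $C_{9,t}$. Following Lu and Zuo, we bound the number of ramification points from below by the Bogomolov--Miyaoka--Yau inequality and from above by a degree computation. They used quadrics for the upper bound. The idea of using higher Koszul cohomology instead is due to Chen; for slopes of fibered surfaces it goes back to Konno \cite{Kon}. Three further ingredients give the improvement.
\begin{enumerate}
\item The Galois action at CM points shows that the only singular fibers are smooth curves with elliptic tails (Lemma \ref{lem:fibers}).
\item At a ramification point the canonical curves degenerate to a ribbon. If the ribbon has small Clifford index, then the lower bound improves (Proposition \ref{prop:lower}).
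\item If it has large Clifford index, then its Koszul cohomology stays small well beyond the range in which it vanishes (Proposition \ref{prop:betti}), and the upper bound improves.
\end{enumerate}

\subsection{Organization of the article}
Section \ref{sec:background} fixes notation and states the results we use on ribbons. Section \ref{sec:ribbons} estimates the syzygies of a ribbon. The two theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:further} describes what is left. The appendix lists the integers needed for $g=32$.

\section{Background}\label{sec:background}

\subsection{Shimura curves of Mumford type}

Let $K$ be a totally real field of degree $d\geq2$, and let $B$ be a quaternion algebra over $K$ that is split at the first real place and at no other. Let $G$ be the $\Q$-group of elements of reduced norm one in $B$. Then $G_{\overline\Q}=\mathrm{SL}_2^d$; let $V_1,\dots,V_d$ be the standard representations of the factors. There is a unique irreducible representation $V$ of $G$ over $\Q$ of the form
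\[
V_{\overline\Q}=V_1\otimes\dots\otimes V_d\otimes W,
\]
with trivial action on $W$. The division algebra $\mathbb D=\End_G(V)$ is Brauer equivalent to $\Cor_{K/\Q}(B)$. Hence $\dim W\leq2$, and $\dim W=1$ forces $d$ to be odd. The upper half-plane $\calH$ parametrizes Hodge structures of weight one on $V_1$, and therefore on $V$.

\begin{definition}\label{def:mumford}
Choose a $G$-invariant polarization of $V$ and a self-dual lattice $\Lambda\subset V$, and put $g=2^{d-1}\dim W$. The image $\calX$ of $\calH$ in $\Ac_g$ is a \emph{Shimura curve of Mumford type}. It is \emph{uniformized} by the image in $\mathrm{PSL}_2(\R)$ of the stabilizer of $\calH$ in $\mathrm{Sp}(\Lambda)$.
\end{definition}

At every point of $\calX$ that is not a CM point, the endomorphism algebra is $\mathbb D$. Such abelian varieties are simple. So if $\calX\subset T_g$, then the general point of $\calX$ is the Jacobian of a smooth curve.

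\subsection{The family of curves}\label{subsec:family}

Suppose that $\calX\subset T_g$, and put $n=g-1$. We recall the setup of \cite{LZ}. Choose a torsion-free arithmetic subgroup $\Gamma\subset G(\Q)$ that preserves $\Lambda$ and acts trivially on $\Lambda/3\Lambda$. The curve $X_0=\Gamma\backslash\calH$ is compact. Its Hodge bundle is $L\otimes U$, where $L^2\cong\Omega_{X_0}$ and $U$ is the flat unitary bundle attached to $V_2\otimes\dots\otimes V_d\otimes W$.

The moduli space of stable curves of compact type with level $3$ structure is fine, and it is proper over $\Ac_{g,3}$. Pull it back to $X_0$ and normalize a component that dominates $X_0$. This gives a smooth projective curve $X$, a map $X\to X_0$, and a family $f\colon\mathcal C\to X$ of stable curves of compact type. We keep the letters $L$ and $U$ for their pullbacks, so that $f_*\omega=L\otimes U$, where $\omega=\omega_{\mathcal C/X}$.

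By the Torelli theorem $X\to X_0$ has degree at most two. If the degree is two, then the general fiber is not hyperelliptic, and negating the level structure defines an involution $\iota$ of $\mathcal C$ over the deck involution of $X$. We call a fiber \emph{ramified} if it lies over a ramification point of $X\to X_0$. On the homology of a ramified fiber $\iota$ acts as $-1$ modulo $3$, and hence as $-1$.

Let $h$ be the number of ramified fibers. Let $\delta$ be the number of nodes in the fibers of $f$, where a node $xy=s^\nu$ is counted with its thickness $\nu$. \emph{We divide $h$, $\delta$, and all other global degrees and Chern numbers by the degree of the pullback of $\Omega_{X_0}$ to $X$.} The formulas of Riemann--Hurwitz and Noether then read
\begin{equation}\label{eq:numbers}
\deg L=\tfrac12,\qquad \deg f_*\omega=\tfrac g2,\qquad \deg\Omega_X=1+h,\qquad \omega^2=6g-\delta .
\end{equation}
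We write $\kappa_p$ for the dimension of the Koszul cohomology group $K_{p,2}(C,\omega_C)$ of a general fiber $C$.

\subsection{Ribbons}\label{subsec:ribbons}

We use the following facts from Bayer--Eisenbud \cite{BE}. The rational normal curve $R\subset\PP^n$ has conormal bundle $\calO_{\PP^1}(-g-1)^{\oplus(g-2)}$. Each nonzero map from this bundle to $\calO_{\PP^1}(-g-1)$ is surjective and defines a double structure $\widetilde R$ on $R$, called a \emph{canonical ribbon}. It is arithmetically Gorenstein and has the Hilbert function of a canonical curve of genus $g$. One has
\[
\Omega_{\widetilde R}|_R\cong\calO_{\PP^1}(-a-2)\oplus\calO_{\PP^1}(-b-2),\qquad 1\leq a\leq b,\quad a+b=n,
\]
and $a$ is the \emph{Clifford index} of $\widetilde R$. The ribbon is a hyperplane section of the K3 carpet on the scroll of type $(a,b)$. So the dimension $\kappa_p(a)$ of its group $K_{p,2}$ depends only on $g$, $p$ and $a$. Ribbons of a given Clifford index specialize to ribbons of each smaller index, so $\kappa_p(a)$ is non-increasing in $a$. By \cite[Theorem 1.2]{RS},
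\begin{equation}\label{eq:vanishing}
\kappa_p(a)=0\qquad\text{for }p<a.
\end{equation}

We also need the description of $K_{p,2}$ behind this result. Let $P_k$ be the space of binary forms of degree $k$, with projectivization $\PP^k$. Fix $u,v\geq1$ and $\alpha,\beta\geq0$. Let $Z$ be the space of polynomial $1$-forms on $P_u\times P_v$ of bidegree $(\alpha+1,\beta+1)$ that vanish on the radial vector field. A functional $\xi$ on $P_u\otimes P_v$ gives the $1$-form $\xi(dF\otimes F'-F\otimes dF')$ at the point $(F,F')$. For $c=1,2$, let $Z_c\subset Z$ be spanned by the polynomial multiples of these forms, where $\xi$ runs over the functionals that kill all tensors vanishing to order $c$ along the diagonal of $\PP^1\times\PP^1$.

\begin{thm}[Raicu--Sam \cite{RS}]\label{thm:RS}
Let $p<b$. The group $K_{p,2}$ of the K3 carpet of type $(a,b)$ is a direct sum of spaces $W_{u,v}$, where $u+v=p+2$, $1\leq u\leq a+1$ and $v\geq1$. For $u\leq a$ and $(\alpha,\beta)=(a-u,b-v)$, one has
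\[
W_{u,v}\cong Z/Z_2,\qquad \dim Z/Z_1=(n-1-p)\binom a{u-1}\binom b{v-1}.
\]
For $u=a+1$, one has $\dim W_{u,v}=(n-1-p)\binom b{v-1}$.
\end{thm}

In the notation of \cite{RS}, $Z/Z_2$ is the component $W^{(u,v)}_{\alpha,\beta}$ of a bi-graded Weyman module.

\section{Syzygies of ribbons}\label{sec:ribbons}

We now estimate $\kappa_p(a)$ for $p\geq a$. The method is to restrict forms along the multiplication maps $\PP^1\times\PP^{k-1}\to\PP^k$, which also underlie Park's proof of \eqref{eq:vanishing} in \cite{Par}. Write $z_+=\max(z,0)$.

\begin{lem}\label{lem:disc}
Let $u\geq2$ and $\alpha\geq0$. To a polynomial map $\Xi\colon P_u\to P_{u-2}^*$ that is homogeneous of degree $\alpha$, attach the form $\Xi(\lambda^2\varphi)(\varphi)$ of bidegree $(2\alpha,\alpha+1)$ in $(\lambda,\varphi)\in P_1\times P_{u-2}$. The cokernel of this linear map has dimension
\[
\frac{\alpha\,(u-\alpha-1)_+}{u}\binom{u+\alpha-1}{u-2}.
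\]
\end{lem}

\begin{proof}
The Wronskian $\Wr\colon\bw^2P_u\to P_{2u-2}$ kills no nonzero decomposable vector. It therefore defines a surjection $P_{2u-2}^*\otimes\calO\to\Omega_{\PP^u}(2)$. The kernel $\calK$ has rank $u-1$ and degree $1-u$, and its fiber at $F$ is the annihilator of $\Wr(F,P_u)$. The vanishing theorem for Koszul modules \cite[Theorem 1.3]{AFPRW} says that
\[
P_{2u-2}^*\otimes H^0(\calO(u-2))\longrightarrow H^0(\Omega_{\PP^u}(u))
\]
is surjective. Both sides have dimension $(u-1)\binom{2u-1}u$, so $H^0(\calK(u-2))=0$.

Define $\theta\colon\calK(-1)\to P_{u-2}^*\otimes\calO$ by sending $\xi$ to $\varphi\mapsto\xi(F\varphi)$. The kernel of its transpose at $F$ consists of those $\varphi$ for which $\varphi\,dz/F=d(F'/F)$ with $F'\in P_u$. This kernel is zero if $F$ is squarefree, and it contains $\varphi$ if $F=\lambda^2\varphi$. Since $\det\theta$ has degree $2u-2$, it is the discriminant up to a scalar. Hence $\coker\theta$ is a torsion-free sheaf of rank one on the discriminant hypersurface. If $\Xi(\lambda^2\varphi)(\varphi)$ vanishes identically, then $\Xi$ maps to zero in this sheaf, so it comes from $H^0(\calK(\alpha-1))$.

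It follows that our map is injective for $\alpha\leq u-1$. Its cokernel then has dimension $(2\alpha+1)\binom{u+\alpha-1}{u-2}-(u-1)\binom{u+\alpha}u$, which is the stated number. In particular the map is surjective for $\alpha=u-1$. The direct image of $\calO(0,1)$ under the finite map $(\lambda,\varphi)\mapsto\lambda^2\varphi$ is $(u-1)$-regular, so surjectivity persists for all larger $\alpha$.
\end{proof}

\begin{prop}\label{prop:betti}
If $p<b$, then $\kappa_p(a)\leq\sum_{u}w_u$, where $v=p+2-u$ and
\begin{align*}
w_u={}&\frac{(a-u)_+}{u}\,(2u-a-1)_+\binom{a-1}{u-2}\binom{b+1}v\\
&+(u+p+1-2a)_+\binom{a-1}{u-2}\binom bv+(u+p-b)_+\binom{a-1}u\binom b{v-1}.
\end{align*}
\end{prop}

\begin{proof}
We show that $\dim W_{u,v}\leq w_u$. For $u=a+1$ the second term of $w_u$ is $(v+1)\binom bv\geq(n-p)\binom b{v-1}$, which suffices. So let $u\leq a$, and put $\alpha=a-u$ and $\beta=b-v$. Note that $\beta-u+1=b-p-1\geq0$.

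Let $\mathsf T$ be the space of forms of tridegree $(\alpha+\beta,\alpha+1,\beta+1)$ in $(\lambda,\varphi,\gamma)\in P_1\times P_{u-1}\times P_{v-1}$. It has the same dimension as $Z/Z_1$. Evaluate a form in $Z$ at the point $(\lambda\varphi,\lambda\gamma)$ on the vector $(\lambda'\varphi,\lambda'\gamma)$. The result vanishes for $\lambda'=\lambda$, so it is $\det(\lambda,\lambda')$ times an element of $\mathsf T$. The tensor $\lambda'\varphi\otimes\lambda\gamma-\lambda\varphi\otimes\lambda'\gamma$ vanishes on the diagonal, and its normal derivative is $\pm\det(\lambda,\lambda')\varphi\gamma$. Thus our map $Z\to\mathsf T$ kills $Z_1$, and it sends $Z_2$ onto the space $\mathsf I$ of all forms
\[
\Xi(\lambda\varphi,\lambda\gamma)(\varphi\gamma),\qquad \Xi\colon P_u\times P_v\to P_{u+v-2}^*\ \text{ of bidegree }(\alpha,\beta).
\]
Consequently $\dim W_{u,v}\leq\dim\mathsf T/\mathsf I$.

We use the following observation twice. The map $(\lambda,\varphi)\mapsto(\lambda,\lambda\varphi)$ embeds $\PP^1\times\PP^{k-1}$ as a divisor of type $(k,1)$ in $\PP^1\times\PP^k$. For $c,c'\geq0$, restriction of the sections of $\calO(c,c')$ to this divisor therefore has a cokernel of dimension
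\begin{equation}\label{eq:restriction}
h^1\bigl(\calO(c-k,c'-1)\bigr)=(k-c-1)_+\binom{k+c'-1}k .
\end{equation}

Let $\mathsf T'\subset\mathsf T$ consist of the multiples of the resultant $\Res(\lambda,\varphi)$. Take a form $\Phi(\lambda,\gamma)$ of bidegree $(\beta-u+1,\beta+1)$. For $F'=\lambda_1\cdots\lambda_v$ and $Q\in P_{u+v-2}$, put $\gamma_c=F'/\lambda_c$ and
\[
\Xi_\Phi(F')(Q)=\sum_{c=1}^v\Phi(\lambda_c,\gamma_c)\,\frac{\Res(\lambda_c,Q)}{\Res(\lambda_c,\gamma_c)} .
\]
This expression is symmetric in the $\lambda_c$, has degree $\beta$ in each, and has at most simple poles along the diagonals. So it is a polynomial of degree $\beta$ in $F'$. Moreover $\Xi_\Phi(\lambda\gamma)(\varphi\gamma)=\Res(\lambda,\varphi)\Phi(\lambda,\gamma)$. We may multiply $\Xi_\Phi$ by any form of degree $\alpha$ on $P_u$. By \eqref{eq:restriction} with $(k,c,c')=(u,\beta-u+1,\alpha)$, the codimension of $\mathsf I\cap\mathsf T'$ in $\mathsf T'$ is at most the third term of $w_u$.

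If $u=1$, then $\mathsf T'=\mathsf T$ and we are done. Otherwise substitute $\varphi=\lambda\varphi'$. This embeds $\mathsf T/\mathsf T'$ in the space of forms of tridegree $(2\alpha+\beta+1,\alpha+1,\beta+1)$ in $(\lambda,\varphi',\gamma)$. The image of $\Xi$ in that space is obtained in three steps.
\begin{enumerate}
\item Pass from $\Xi$ to the map $\Xi'\colon P_u\times P_v\to P_{u-2}^*$ of bidegree $(\alpha,\beta+1)$ given by $\Xi'(F,F')(\varphi')=\Xi(F,F')(F'\varphi')$. This step is surjective. Indeed, the maximal minors of the matrix of multiplication by $F'$ on $P_{u-2}$ span all forms of degree $u-1$ on $P_v$. They annihilate the cokernel of its transpose, and $\beta+1\geq u-1$.
\item Substitute $F=\lambda^2\varphi'$. By Lemma \ref{lem:disc}, the dimension of the cokernel is the first term of $w_u$.
\item Substitute $F'=\lambda\gamma$. By \eqref{eq:restriction} with $(k,c,c')=(v,2\alpha,\beta+1)$, the dimension of the cokernel is the second term of $w_u$.
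\end{enumerate}
Adding these bounds gives $\dim\mathsf T/\mathsf I\leq w_u$.
\end{proof}

We measure $\kappa_p$ against its value for a hyperelliptic curve, which is
\[
t_p=(n-1-p)\binom np .
\]

\begin{cor}\label{cor:betti}
Let $g\geq64$ be a power of two.
\begin{enumerate}
\item[i)] For $a=g/4+1$ and $p=3g/8$, we have $\kappa_p(a)\leq0.5\,t_p/\sqrt g$.
\item[ii)] For $a=5g/16$ and $p=7g/16$, we have $\kappa_p(a)\leq0.72\,t_p/\sqrt g$.
\end{enumerate}
\end{cor}

\begin{proof}
In the first term of $w_u$ we drop the factor $(a-u)_+/u$, which is less than one whenever that term is nonzero. Then
\begin{align*}
\kappa_p(a)\leq{}&\binom np\,\mathbb E(2u_1-a-1)_+ +\binom{n-1}p\,\mathbb E(u_2+p+1-2a)_+\\
&+\binom{n-1}{p+1}\,\mathbb E(u_3+p-b)_+ .
\end{align*}
Here $u_1-2$, $u_2-2$ and $u_3$ are hypergeometric variables. They count marked objects, of which there are $a-1$, in samples of size $p,p,p+1$ from sets of size $n,n-1,n-1$. Each has variance at most
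\[
\sigma^2=\frac{(a-1)(g-a)}{4(g-2)} .
\]
If a random variable has non-positive mean, then the mean of its positive part is at most half of its standard deviation.

In case i), both $\mathbb Eu_1$ and $\mathbb Eu_2$ are at most $2+g/10$. So the first two expressions in parentheses have means at most $2-g/20$ and $1-g/40$, which are negative. The third is never positive, since $u_3\leq g/4$. This gives $\kappa_p(a)\leq\frac{21}{16}\sigma\binom np$. Finally $\sigma^2\leq g/21$ and $n-1-p\geq19g/32$.

In case ii), the means of $u_1,u_2,u_3$ exceed $35g/256$ by at most $1.7$, $2$ and $0.4$. So the three expressions have means at most
\[
2.4-\tfrac{10}{256}g,\qquad 3-\tfrac{13}{256}g,\qquad 1.4-\tfrac{29}{256}g,
\]
which are negative. This gives $\kappa_p(a)\leq(1+\frac9{32}+\frac{81}{224})\sigma\binom np=\frac{23}{14}\sigma\binom np$. Finally $\sigma^2\leq55g/1024$ and $n-1-p\geq17g/32$.
\end{proof}

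\section{Proofs of the main theorems}\label{sec:proofs}

Until Section \ref{subsec:triangle}, $\calX\subset T_g$ is a Shimura curve of Mumford type with $g\geq16$, so that $d\geq4$. We use the notation of Section \ref{subsec:family}.

\subsection{The singular fibers}

\begin{lem}\label{lem:fibers}
Every fiber of $f$ consists of a smooth curve $Y$ and $k\leq g/2$ elliptic tails attached to $Y$. Its nodes have thickness two if the fiber is ramified, and thickness one otherwise.
\end{lem}

\begin{proof}
Let $s$ be a local coordinate on $X$ at a singular fiber, and let $e\leq2$ be the ramification index over $X_0$. The period matrix is $\tau(0)+s^eq+O(s^{e+1})$, where $q$ is a nonzero tangent vector to $\calH$. Fix a node. It divides the fiber into two sides and gives an idempotent $\Pi\neq0,1$ of the Hodge structure $V$.

\emph{Step 1: the block of $q$ between the two sides has rank at most one.} This is part of \cite[Lemma 3.1]{Che}; we include the argument. Take coordinates $(t,y)$ on the versal deformation space, where $t$ smooths the chosen node and the parameters of the other nodes are among the $y$. By the plumbing formula \cite[Chapter III]{Fay}, \cite{Yam}, the mixed block of $\tau$ is $t\rho(y)+O(t^2)$. Here $\rho(y)$ is, up to a unit, the tensor product of the evaluations at the node of the differentials on the two sides. It has rank at most one.

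If both components through the node have positive genus, then $\rho(0)\neq0$, and the claim follows. If one is rational, then the mixed block vanishes identically for $y=0$. Along our family it is then $t\rho(y)+O(s^3)$, and the claim follows again.

\emph{Step 2: one side has genus one.} Since $\mathbb D$ is a division algebra, we are at a CM point. Its Hodge structure comes from a maximal $\Q$-torus of $G$. The weights of this torus on $V$ are the vertices $\epsilon$ of the cube $\{\pm1\}^d$, and each weight space is a copy of $W$. The Galois group acts on the cube by signed permutations. It is transitive on the $d$ directions, and complex conjugation acts as $-1$.

The idempotent $\Pi$ is rational and commutes with the first factor of the torus, so it commutes with all of them. Hence $\Pi=\bigoplus_\epsilon\Pi_\epsilon$ with $\Pi_\epsilon\in\End(W)$. Call an edge $\{\epsilon,\epsilon'\}$ of the cube \emph{bad} if $\Pi_\epsilon\neq\Pi_{\epsilon'}$. The set of bad edges is Galois stable, and it is not empty because $\Pi\notin\mathbb D$.

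The vector $q$ acts on $V$ as a root vector of the first factor of $G$. So the rank of $[\Pi,q]$ is the sum of the ranks of $\Pi_\epsilon-\Pi_{\epsilon'}$ over the edges in the first direction. By Step 1 it is at most two. It follows that in each direction there are exactly two bad edges, that they are antipodal, and that $\Pi_\epsilon-\Pi_{\epsilon'}$ has rank one on each. In particular, the block in Step 1 is nonzero.

As $d\geq4$, a three-dimensional face contains at most one bad edge in each direction. If it contains a bad edge, then its bad edges disconnect it, so they are the three edges at one vertex. Apply this to all such faces through a fixed bad edge. We find a vertex $\epsilon$ such that the bad edges are exactly those at $\epsilon$ and at $-\epsilon$. On the remaining vertices $\Pi_{\epsilon'}$ has a constant value $\Pi_0$, and $\Pi-1\otimes\Pi_0$ has rank two. A Galois conjugate of $1\otimes\Pi_0$ differs from it by an element of $1\otimes\End(W)$ of rank at most $4<2^d$, which must be zero. So $1\otimes\Pi_0$ is an idempotent of $\mathbb D$, and equals $0$ or $1$. Therefore $\Pi$ or $1-\Pi$ has rank two.

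\emph{Step 3: conclusion.} By stability, every node now cuts off an elliptic tail. The cohomology of a tail has weights $\pm\epsilon$, and this pair is Galois stable. Two vertices that belong to Galois stable pairs cannot be adjacent, since the direction joining them would be Galois invariant. So such vertices make up at most half of the cube, and $k\leq g/2$. In particular the remaining component $Y$ has positive genus, so $\rho(0)\neq0$. The mixed block of $\tau$ thus vanishes to order equal to the thickness. By Step 2 this order is $e$.
\end{proof}

\subsection{A lower bound for the ramification}

We use the following form of the Bogomolov--Miyaoka--Yau inequality.

\begin{thm}[Miyaoka \cite{Miy}; see also \cite{Lan}]\label{thm:BMY}
Let $S$ be a smooth projective surface and $D$ a reduced simple normal crossing divisor. If $\calF\subset\Omega_S(\log D)$ is locally free of rank two and $c_1(\calF)$ is pseudo-effective, then $3c_2(\calF)-c_1(\calF)^2\geq0$.
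\end{thm}

\begin{prop}\label{prop:lower}
There is an integer $r$ with $0\leq r\leq n/2$ such that:
\begin{enumerate}
\item[i)] $\kappa_p\leq\kappa_p(a)$ for all $p$ and all $1\leq a\leq r$;
\item[ii)] $4g+2\leq mh+3\delta$, where $m=\min(6r,2n)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the ribbon of a ramified fiber.} For smooth fibers this construction is due to Fong \cite{Fon}. Consider a ramified fiber over $z\in X$, with $k$ tails, and choose a local coordinate $s$ with $\iota^*s=-s$. The curve $Y$ is hyperelliptic, $\iota$ is its hyperelliptic involution, and the tails are attached at Weierstrass points.

Contract the tails to cusps, as in \cite{HH}. This gives a flat family with an action of $\iota$. Its central fiber $\overline Y$ is an integral double cover $\pi\colon\overline Y\to\PP^1$ with $\pi_*\calO=\calO\oplus\calO(-g-1)$. The involution acts as $-1$ on $H^0(\omega_{\overline Y})$, so we can choose a frame of relative differentials on which it acts as $-1$. Near the fiber, this frame defines an $\iota$-invariant map $\Psi$ to $\PP^n$. On $\overline Y$ it is $\pi$ followed by the embedding of a rational normal curve $R$.

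If $Q$ is a local equation of $R$, then $(Q\circ\Psi)/s$ restricts to an anti-invariant function on $\overline Y$. This defines a map from the conormal bundle of $R$ to $\calO_{\PP^1}(-g-1)$. If the map is zero, put $r_z=0$ and $\widetilde R=R$. Otherwise it defines a canonical ribbon $\widetilde R$, and we let $r_z$ be its Clifford index. In both cases the ideal of $\widetilde R$ consists of the $Q$ for which $s^2$ divides $Q\circ\Psi$.

Suppose that $r_z>0$. The canonical curves $\Psi(\mathcal C_s)$ depend only on $s^2$. Hence their flat limit contains $\widetilde R$, and it equals $\widetilde R$ because the Hilbert polynomials agree. By semicontinuity $\kappa_p\leq\kappa_p(r_z)$. We let $r$ be the largest of the $r_z$, or zero if $h=0$. This proves i).

\emph{Step 2: the logarithmic cotangent bundle.} Let $S$ be the minimal resolution of $\mathcal C$. By Lemma \ref{lem:fibers}, it has one $(-2)$-curve $A$ over each node of a ramified fiber, and no other exceptional curves. By \eqref{eq:numbers},
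\[
3c_2(S)-c_1(S)^2=2nh+4\delta-(4g+2).
\]
Let $D$ be the union of all tails $E$ and all curves $A$. Passing to $\Omega_S(\log D)$ lowers $3c_2-c_1^2$ by $1$ for each tail in an unramified fiber, and by $4$ for each chain $E+A$. So, apart from the term $-(4g+2)$, each node of an unramified fiber contributes $3$, and a ramified fiber with $k$ tails contributes $2n+4k$. The latter fiber contributes $2k$ to $\delta$. Theorem \ref{thm:BMY} therefore gives ii) with $m=2n$.

\emph{Step 3: elementary modifications.} It remains to lower the contribution of each ramified fiber to at most $6r_z+6k$. Suppose that we replace a rank two bundle $\calF$ by the kernel of a surjection onto a line bundle $\mathcal Q$ on a smooth curve $\Sigma\subset S$. Then $c_1$ drops by $\Sigma$, and $3c_2-c_1^2$ changes by
\begin{equation}\label{eq:modification}
3\deg\mathcal Q-c_1(\calF)\cdot\Sigma-\Sigma^2 .
\end{equation}

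The differential of $\Psi$ gives an injective map of sheaves
\[
\pi^*(\Omega_{\widetilde R}|_R)\longrightarrow\Omega_S(\log D)|_Y .
\]
Let $\eta$ be its restriction to a summand $\pi^*\calO(-r_z-2)$. At each of the $2g+2-3k$ Weierstrass points of $Y$ that are not nodes, $\iota$ acts as $-1$ on the tangent space of $S$. So $\eta$ vanishes there.

At a node, write $\mathcal C$ as $xy=s^2$, where $x$ is a coordinate on $Y$, $y$ is a coordinate on the tail $E$, and both are anti-invariant. Let $\psi$ be the pullback under $\Psi$ of a local function on $\PP^n$. It is invariant and holomorphic near all of $E$. If $\psi$ vanishes to order $c$ along $E$, then $\psi/s^c$ restricts to a function on $E$ whose only pole has order at most $c/2$, because $x=s^2/y$. For $c\leq3$ such a function is constant. Hence $\psi$ differs from an even function of $s$ by a function that vanishes to order four along $E$. The latter is a multiple of $x^2$ plus terms of degree at least four in $x,y,s$.

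In the coordinates $x$ and $s/x$ on $S$, it follows that $d\psi|_Y$ is a constant multiple of $x^2\cdot dx/x$, up to $O(x^4)$. So $\eta$ vanishes to order at least two at $Y\cap A$. If the order is exactly two, then its direction there is $dx/x$. Let $k'$ be the number of nodes at which the order is larger.

The saturation of $\eta$ has degree at least
\[
-2r_z-4+(2g+2-3k)+2k+k'=2n-2r_z-k+k'.
\]
We have $(K_S+D)\cdot Y=2n$ and $Y^2=-k$. So the quotient by this line bundle has degree at most $2r_z+k-k'$. Modify along $Y$ using this quotient. By \eqref{eq:modification}, the fiber now contributes at most $6r_z+8k-3k'$.

The new bundle has degree $-2$ on each curve $A$. On the $k-k'$ curves $A$ at which $\eta$ vanishes to order exactly two, its restriction has the nonzero section $dx/x$. So it has a quotient line bundle of degree at most $-2$ there. Modifying along each of these curves lowers the contribution by at least $2$. The result is at most $6r_z+6k$.

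Do this at every ramified fiber. The determinant of the resulting bundle is the sum of $\omega$, the pullback of $\Omega_{X_0}$ and an effective divisor, so it is pseudo-effective. Theorem \ref{thm:BMY} gives ii) with $m=6r$.
\end{proof}

\begin{cor}\label{cor:h}
We have $h>0$. In particular the general fiber is not hyperelliptic.
\end{cor}

\begin{proof}
Moriwaki's inequality \cite{Mor} states that
\[
(8g+4)\deg f_*\omega\geq g\delta_0+\sum_{i\geq1}4i(g-i)\delta_i,
\]
where $\delta_i$ counts the nodes of type $i$. Here it gives $\delta\leq g(2g+1)/(2g-2)$. If $h=0$, then $4g+2\leq3\delta$ forces $g\leq4$.
\end{proof}

\subsection{An upper bound for the ramification}

For $0\leq p\leq g/2-2$ put $j=p+1$, $i=n-j$, and
\[
H(p)=\frac{n(7n+13)-(8n+12)p}{2n(n-1)} .
\]
Thus $i\geq g/2$ and $t_p=i\binom np$.

\begin{prop}\label{prop:upper}
Suppose that $\kappa_p\leq\ell\,t_p$. Then
\[
(1-\ell)\,h+\left(\frac{3n-2p}{n(n-1)}-\varepsilon\right)\delta\leq H(p)+\frac\ell2,
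\]
where $\varepsilon=0$ if $\ell=0$, and $\varepsilon=\frac1{i+1}\bigl(\frac g{ij}+\ell\bigr)$ otherwise.
\end{prop}

\begin{proof}
Let $\mathcal M\subset\overline{\mathcal M}_g$ be the open substack of curves that consist of a smooth curve of genus at least two with any number of smooth elliptic tails. On its universal curve, the evaluation map $f^*f_*\omega\to\omega$ has image $\omega\otimes I$, where $I=(x,y)$ is the ideal of the nodes. This ideal has projective dimension one, so the kernel is locally free of rank $n$. Pull the kernel back to $\mathcal C$ and twist it by $L^{-1}$. We obtain a bundle $M\subset f^*U$. With $N=\omega\otimes L^{-1}$, its numerical invariants are given by
\begin{gather*}
c_1(M)=-N,\qquad \ch_2(M)=\delta-\tfrac12N^2,\\
N^2=4n+6-\delta,\qquad N\cdot\omega=5n+6-\delta .
\end{gather*}
We ignore twists by $\det U$, which has degree zero. Thus $\bw^jM^*=\bw^iM\otimes N$. Put $\calG=\bw^jM\otimes N=\bw^iM^*$. We estimate $\deg R^1f_*\calG$ from both sides.

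\emph{Step 1: the upper estimate.} The bundle $f_*\calG$ is a subsheaf of the flat unitary bundle $\bw^jU\otimes U$, so its degree is at most zero. By Grothendieck--Riemann--Roch,
\[
\deg R^1f_*\calG\leq\binom nj\left(\frac{i(j-i+1)}{2n(n-1)}N^2-\frac{ij}{n(n-1)}\delta+\frac i{2n}N\cdot\omega-\frac g2\right).
\]
Substituting the values above, we get
\begin{equation}\label{eq:GRR}
\deg R^1f_*\calG\leq t_p\left(H(p)-\frac{2(n-p)}{n(n-1)}\,\delta\right)-\frac12\binom gj .
\end{equation}

\emph{Step 2: torsion.} On a smooth fiber $C$, the Koszul sequence shows that $h^1(\calG)=\binom gj+\dim K_{p,2}(C,\omega_C)$. So $R^1f_*\calG$ has rank $\binom gj+\kappa_p$. On a smooth hyperelliptic curve $M^*$ is a sum of $n$ copies of the $g^1_2$, and
\[
h^1(\calG)=h^0(\bw^jM^*)=(j+1)\binom nj=\binom gj+t_p .
\]

Let $\calE\subset\mathcal C$ be the pullback of the Cartier divisor swept out by the tails in the universal curve. On a tail $E$, the bundle $M|_E$ has colength one in a trivial bundle, the cokernel being supported at the node. So $\calG|_E$ is a sum of line bundles of degree one and of $\binom{n-1}p$ copies of $\calO_E$. Define $\calR$ by the exact sequence
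\[
0\longrightarrow\calR\longrightarrow R^1f_*\calG\longrightarrow R^1f_*(\calG|_\calE)\longrightarrow0 .
\]
The last term has degree $\binom{n-1}p\delta\geq t_p\delta/(n-1)$.

Up to a power of $L$, the same sequence is defined on $\mathcal M$. There its last term is locally a sum of free modules on branches of the boundary. As $X$ is not contained in the boundary, the sequence remains exact on $X$. So $\calR$ is a twist of the pullback of a sheaf on $\mathcal M$. Every ramified fiber is a limit of smooth hyperelliptic curves. By semicontinuity, the fiber of $\calR$ there has dimension at least $\binom gj+t_p$, so $\calR$ has torsion of length at least $t_p-\kappa_p$. Therefore
\begin{equation}\label{eq:torsion}
\deg R^1f_*\calG\geq\frac{t_p\,\delta}{n-1}+(t_p-\kappa_p)h-\deg\calR^\vee .
\end{equation}

\emph{Step 3: the dual of $\calR$.} The sheaf $\calR$ is a quotient of $R^1f_*\calG(-\calE)$ by a torsion subsheaf. Duality gives $\calR^\vee=\calK\otimes L$, where
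\[
\calK=f_*\bigl(\bw^iM\otimes N(\calE)\bigr)\subset\bw^iU\otimes U',\qquad U'=f_*N(\calE).
\]
We claim that $\deg\calK\leq\varepsilon t_p\delta$. Since $\deg\calR^\vee=\deg\calK+\frac12\bigl(\binom gj+\kappa_p\bigr)$, the proposition follows from this claim, \eqref{eq:GRR} and \eqref{eq:torsion}.

The bundle $N(\calE)$ has degree zero on each tail. Hence $U'/U$ embeds in a sum of cyclic modules, one for each node, whose lengths are the thicknesses. In particular every subsheaf of $U'$ has degree at most $\delta$.

Suppose that $\ell=0$. Then $\calK$ has rank $\binom g{i+1}$ and contains the image of $\bw^{i+1}U$. At each point of $X$ the kernel of $U\to U'$ has dimension at most $g/2\leq i$, by Lemma \ref{lem:fibers}. So $\bw^{i+1}U$ is a subbundle of $\bw^iU\otimes U'$. It must equal $\calK$, and $\deg\calK=0$.

In general, let $U''$ be the last step of the Harder--Narasimhan filtration of $U'$ whose rank is at most $i$; it may be zero. The next step has rank at least $i+1$ and degree at most $\delta$. So all slopes of $U'/U''$, and hence of $\bw^iU\otimes(U'/U'')$, are at most $\delta/(i+1)$. Since $\rk\calK\leq(\frac g{ij}+\ell)t_p$, it suffices to prove that $\calK\cap(\bw^iU\otimes U'')=0$.

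This follows from the argument of Green's vanishing theorem \cite{Gre}. Let $\gamma$ lie in this intersection over a general point of $X$, and regard it as a differential on the fiber with values in $\bw^iU$. Choose general points $z_1,\dots,z_c$ of the fiber, where $c=\rk U''$, and let $w_1,\dots,w_c$ be the dual basis of $U''$. Write $\partial_z$ for contraction with evaluation at $z$. Then
\[
0=\partial_z\gamma(z)=\sum_{\nu=1}^cw_\nu(z)\,\partial_z\gamma(z_\nu)\qquad\text{for all }z.
\]
Applying $\partial_{z_2}\cdots\partial_{z_c}$ kills the terms with $\nu\geq2$. We obtain $\partial_z\partial_{z_2}\cdots\partial_{z_c}\gamma(z_1)=0$ for general points. As $c\leq i$, this forces $\gamma(z_1)=0$, so $\gamma=0$.
\end{proof}

\subsection{Comparing the two bounds}

\begin{lem}\label{lem:criterion}
Let $0\leq p\leq g/2-2$ and $\kappa_p\leq\ell\,t_p$. Assume either that $\ell=0$, or that $\ell\leq1/10$ and $p\geq\max(11,n/5)$. Then, with $m$ as in Proposition \ref{prop:lower},
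\begin{equation}\label{eq:criterion}
mH(p)+\left(4g+2+\frac m2\right)\ell\ \geq\ 4g+2 .
\end{equation}
\end{lem}

\begin{proof}
Let $c$ be the coefficient of $\delta$ in Proposition \ref{prop:upper}, and put $H'=H(p)+\ell/2$. We first show that $(4g+2)c\geq3H'$. One has
\[
(4g+2)\,\frac{3n-2p}{n(n-1)}-3H(p)=\frac32+\frac{(4n+6)p}{n(n-1)}\geq\frac32+\frac{4p}n .
\]
This is enough if $\ell=0$. In the other case the right-hand side is at least $2.3$, while $i\geq g/2$ gives
\[
(4g+2)\varepsilon+\tfrac32\ell\leq\tfrac{16}j+\tfrac{19}2\ell<2.3 .
\]
Propositions \ref{prop:upper} and \ref{prop:lower} now yield
\[
\frac{(4g+2)(1-\ell)}{H'}\,h+3\delta\leq4g+2\leq mh+3\delta .
\]
Since $h>0$, we get $(4g+2)(1-\ell)\leq mH'$, which is \eqref{eq:criterion}.
\end{proof}

\begin{lem}\label{lem:smallr}
We have $r\geq4$ if $g=16$, $r\geq8$ if $g=32$, and $r>g/4$ if $g\geq64$.
\end{lem}

\begin{proof}
Max Noether's theorem gives $\kappa_0=0$, so \eqref{eq:criterion} excludes $r=0$. Suppose that $1\leq r\leq g/4$. By \eqref{eq:vanishing} and Proposition \ref{prop:lower} we may take $p=r-1$ and $\ell=0$. Thus $6rH(r-1)\geq4g+2$, and the left-hand side increases with $r$ in this range.

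For $g=16$ we have $18H(2)<64.6<66$. For $g=32$ we have $42H(6)<125.8<130$. For $r=g/4$, the inequality $6rH(r-1)<4g+2$ is equivalent to $n^3>55n^2+99n+27$, which holds for $n\geq63$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $g\geq32$. For each remaining value of $r$ we choose $a\leq r$ and $p$, use $\kappa_p\leq\kappa_p(a)$, and contradict \eqref{eq:criterion}. All our choices satisfy the hypotheses of Lemma \ref{lem:criterion}.

\emph{Case 1: $g\geq64$ and $g/4<r<5g/16$.} By Corollary \ref{cor:betti} i) we may take $p=3g/8$ and $\ell=0.5/\sqrt g$. Here $m\leq15g/8-6$ and $H(p)\leq2+5/g$. So the left-hand side of \eqref{eq:criterion} is less than
\[
\tfrac{15}4g-2+\tfrac52\sqrt g=4g+2-\tfrac14(\sqrt g-2)(\sqrt g-8)\leq4g+2 .
\]

\emph{Case 2: $g\geq64$ and $r\geq5g/16$.} By Corollary \ref{cor:betti} ii) we may take $p=7g/16$ and $\ell=0.72/\sqrt g$. Here $m\leq2n$ and $2nH(p)=\frac72g+\frac{17}4+\frac5{2(n-1)}$. So the left-hand side is less than $3.5g+3.6\sqrt g+4.4$, which is less than $4g+2$ for $g\geq64$.

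\emph{Case 3: $g=32$ and $r\geq8$.} Now $H(p)=(713-26p)/186$ and $4g+2=130$. Proposition \ref{prop:betti} allows the following values of $\ell$; the sums are given in Appendix \ref{sec:tables}.
\[
\begin{array}{c|c|c|c|c|c}
r&m\leq&a&p&\ell&\text{left side of \eqref{eq:criterion}}\\\hline
8,\ 9&54&8&12&0.085&<129.8\\
10&60&10&14&0.086&<126.4\\
\geq11&62&11&14&0.058&<125.7
\end{array}
\]

Each case is impossible, so $g\leq16$. If the generic endomorphism ring is $\Z$, then $g=2^{d-1}$ with $d\geq3$ odd. This leaves $g=4$ and $g=16$.
\end{proof}

\subsection{Triangle groups}\label{subsec:triangle}

\begin{prop}\label{prop:16}
If $\calX\subset T_{16}$ is a Shimura curve of Mumford type, then $0<h\leq229/70$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:smallr} we have $r\geq4$, so $\kappa_3=0$. Proposition \ref{prop:upper} gives $h\leq H(3)=229/70$, and Corollary \ref{cor:h} gives $h>0$.
\end{proof}

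\begin{proof}[Proof of Theorem \ref{thm:triangle}]
The degree $d\geq3$ is odd, and the triangle group is arithmetic with quaternion algebra $B$. Takeuchi's table \cite{Tak} leaves four commensurability classes. They are those of $\Delta(2,3,7)$, $\Delta(2,3,9)$ and $\Delta(2,4,18)$, with $d=3$, and that of $\Delta(2,3,11)$, with $d=5$. The last class contains no other triangle group.

In the first two cases $B$ is the algebra of $\calX_7$ or of $\calX_9$. It determines $V$ and its rational Hodge structures, and hence the isogeny classes. In the third case $K=\Q(\zeta_9)^+$ and $B$ is ramified at the unique prime above $2$. Then $\Cor_{K/\Q}(B)$ is not split, and the generic endomorphism ring is not $\Z$.

In the last case $g=16$, and $\Delta=\Delta(2,3,11)$ is the image of the norm one group of a maximal order of $B$ \cite{Tak}. An element of order two in $\Delta$ thus lifts to some $\beta\in B$ with $\beta^2=-1$. It is also induced by some $\gamma\in\mathrm{Sp}(\Lambda)$. On $V$, the elements $\beta$ and $\gamma$ differ by a polarized automorphism of the generic Hodge structure, that is, by $\pm1$. Hence $\gamma^2=(-1)^5=-1$.

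We claim that $X\to X_0$ ramifies over the fixed point of $\gamma$. Otherwise there is a family of curves $C_s$ over a disc around that point, on which $\gamma$ acts by $s\mapsto-s$. For small $s\neq0$ these curves are smooth and not hyperelliptic, by Corollary \ref{cor:h}. By the Torelli theorem, exactly one of $\pm\gamma$ comes from an isomorphism $C_s\to C_{-s}$, and the sign does not depend on $s$. Composing two such isomorphisms gives an automorphism of $C_s$ that acts as $-1$ on homology. This is impossible.

Let $\nu$ be the degree of $X_0\to\Delta\backslash\calH$. Then
\[
\deg\Omega_{X_0}=\left(1-\tfrac12-\tfrac13-\tfrac1{11}\right)\nu=\tfrac5{66}\nu,
\]
and the double cover $X\to X_0$ has at least $\nu/2$ ramification points. So $h\geq33/10>229/70$, contrary to Proposition \ref{prop:16}.
\end{proof}

\section{Further questions}\label{sec:further}

\subsection{The genera $8$ and $16$}
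A better estimate for Koszul cohomology alone would not remove these cases. Take $g=16$ and $\delta=0$, and suppose that the ribbons and the general fiber have the smallest possible Betti numbers. Our two bounds then read $11/5\leq h\leq H(6)=163/70$, and they are compatible. Is there a curve of Mumford type in $T_8$ or $T_{16}$?

\subsection{Genus four}
Theorem \ref{thm:triangle} concerns triangle groups only, and it does not distinguish a curve from its Hecke translates. Are $\calX_7$ and $\calX_9$ the only Shimura curves in $T_4$ with generic endomorphism ring $\Z$?

\appendix
\section{Tables}\label{sec:tables}

The table lists all nonzero numbers $w_u$ of Proposition \ref{prop:betti} for the three triples $(a,b,p)$ used when $g=32$.
\[
\begin{array}{c|r|r|r}
u&(8,23,12)&(10,21,14)&(11,20,14)\\\hline\hline
4&24\,025\,386&&\\
5&84\,660\,884&&\\
6&77\,224\,455&98\,760\,480&\\
7&25\,784\,748&154\,652\,400&99\,768\,240\\
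8&3\,533\,145&85\,901\,850&97\,529\,850\\
9&201\,894&21\,628\,080&38\,372\,400\\
10&&2\,441\,880&7\,248\,120\\
11&&122\,094&620\,160\\
12&&&24\,225\\\hline
\sum_uw_u&215\,430\,512&363\,506\,784&243\,562\,995\\
t_p&2\,540\,169\,450&4\,242\,920\,400&4\,242\,920\,400
\end{array}
\]

\end{document}
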